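\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}

\title[Classifying parabolic geometries]{A short proof of the classification of holomorphic parabolic geometries on projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of McKay's classification of holomorphic parabolic geometries on smooth projective varieties.
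For varieties of general type, we use Bochner's formula and the uniqueness of harmonic forms.
For the others, we use a reduction of structure group and an \'etale endomorphism.
We also show, without the abundance conjecture, that a minimal geometry whose model has no cominuscule factor lives on a finite quotient of an abelian variety.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Three kinds of smooth projective variety carry holomorphic parabolic geometries for evident reasons: flag varieties, abelian varieties, and compact quotients of bounded symmetric domains.
Kobayashi and Ochiai \cite{KO80,KO81} began the search for others.
Jahnke and Radloff \cite{JR15} found a fourth kind, families of abelian varieties over Shimura curves.
McKay \cite{M25} then classified the possibilities for all models, with no hypothesis on curvature.
His proof writes the structure equations of a parabolic geometry in a Chevalley basis, differentiates them to normalize torsion, and computes Chern classes on the resulting subbundle.
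It also draws on his earlier classification of cominuscule geometries \cite{M17} and on Koll\'ar's structure theorem for abelian fibrations \cite[6.3]{Kollar}.

We use none of these steps.
Our starting point is that each cotangent space of a parabolic geometry is a Lie algebra, which is abelian exactly when the model is cominuscule.
The bracket is a holomorphic tensor with two vector indices and one covector index, and such a tensor vanishes if the canonical bundle is ample.
The Atiyah class of a cominuscule geometry is a linear function of its own trace, and this makes the K\"ahler--Einstein metric locally symmetric.
These two observations uniformize the varieties of general type.
The whole classification reads as follows; terms are defined below.

\begin{theorem}\label{thm:main}
Let $M$ be a smooth projective variety of positive dimension, with a minimal holomorphic parabolic geometry modelled on $(X,G)$.
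\begin{enumerate}
\item If $M$ is of general type, then $X$ is cominuscule and $M$ is a Hermitian symmetric variety, a quotient of the noncompact dual of $X$.
\item If $K_M$ is semiample and $M$ is not of general type, then some finite \'etale cover of $M$ is either an abelian variety with translation invariant geometry, or an abelian group scheme with fibers and base of positive dimension.
\item If no irreducible factor of $X$ is cominuscule then, with no hypothesis on $K_M$, some finite \'etale cover of $M$ is an abelian variety with translation invariant, nowhere flat geometry.
\end{enumerate}
\end{theorem}

Every geometry on a smooth projective variety drops to a minimal one, and a geometry that drops to a point is the model.
So theorem~\ref{thm:main} contains theorem~1 of \cite{M25}, read up to dropping and finite covers as in the conclusion of that paper.
Part (3) goes further.
For minimal geometries with irreducible noncominuscule model, McKay left open two more possibilities: nontrivial abelian group schemes, and counterexamples to abundance.
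Neither occurs.

We also prove the three more detailed main theorems of \cite{M25}, as theorems~\ref{thm:gt}, \ref{thm:chern} and \ref{thm:scheme}.
One clause there, on uniqueness, is false as printed.
We prove a corrected version and give counterexamples to the original.

\subsection{Background}
We take for granted the basic theory of graded semisimple Lie algebras \cite{CS}, of Hermitian symmetric spaces \cite{Helgason}, and of K\"ahler--Einstein metrics \cite{Kobayashi,Yau}.
The other published results that we need are stated before we use them.
No result of \cite{M25} or \cite{M17} is assumed.

\section{The structure of this paper}
Sections~\ref{sec:cartan} and \ref{sec:state} fix terminology, state the detailed theorems and discuss earlier work.
Section~\ref{sec:flag} collects the algebra.
Section~\ref{sec:gt} classifies the geometries on varieties of general type, and is independent of the later sections.
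Section~\ref{sec:weyl} proves a reduction lemma, which section~\ref{sec:brackets} applies to the noncominuscule factors of the model.
Section~\ref{sec:scheme} treats the Iitaka fibration and completes the proof of theorem~\ref{thm:main}.
Section~\ref{sec:examples} contains examples.

\section{Cartan geometries}\label{sec:cartan}
Varieties are connected, a \emph{cover} is finite and \'etale, and $H^*$ denotes real cohomology.
A \emph{flag variety} $(X,G)$ is a quotient $X=G/P$ of a connected complex semisimple group by a parabolic subgroup.
A \emph{parabolic geometry} with this model is a holomorphic principal $P$-bundle $\G\to M$ with a holomorphic $P$-equivariant $\g$-valued $1$-form $\omega$, which identifies each tangent space of $\G$ with $\g$ and is the Maurer--Cartan form on the fibers.
It is \emph{flat} where the curvature $d\omega+\frac12[\omega,\omega]$ vanishes.
Each $P$-module has an associated vector bundle on $M$, and $TM$ is associated to $\g/\p$.
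The form $\omega$ extends to a holomorphic connection on $\G\times^PG$.

If $P\subset Q$, a $(G/Q,G)$-geometry $\G\to M'$ is also an $(X,G)$-geometry on $\G/P$, which is said to \emph{drop} to $M'$.
A geometry is \emph{minimal} if it does not drop to a lower dimension.

We assume that $G$ acts effectively on $X$.
Dividing by the kernel of the action does not change $M$, so this costs nothing in statements about $M$.
For ineffective models, translation invariance on tori is proved in \cite{BD}, and our construction of flat connections on fibers applies unchanged.

\section{The state of the art}\label{sec:state}
\subsection{Rational curves}
\begin{theorem}[Biswas and McKay {\cite[theorem 2]{BM16}}]\label{thm:drop}
A holomorphic Cartan geometry on a smooth projective variety $M$ drops to a minimal geometry on a smooth projective variety.
The following are equivalent: the geometry is minimal; $M$ has no rational curves; $M$ is not uniruled; $K_M$ is nef.
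\end{theorem}
For general type we need only the easy part: $TM$ is a quotient of a bundle with a holomorphic connection, so every rational curve is free, and a variety with a free rational curve is uniruled.

We use two standard facts about a smooth projective variety with no rational curves.
If it is of general type, its canonical bundle is ample \cite[p.~219]{Debarre}.
Every meromorphic map to it from a complex manifold is holomorphic: resolve the map by smooth blowups, and note that the exceptional projective spaces must be contracted.

\subsection{General type}
A flag variety is \emph{cominuscule} if the unipotent radical of $P$ is abelian.
It is then a compact Hermitian symmetric space, and contains its noncompact dual $X'$ as an open orbit of a connected real form $G'\subset G$.
If $\Gamma\subset G'$ is a torsion-free cocompact lattice, the model geometry descends to the \emph{symmetric geometry} on the \emph{Hermitian symmetric variety} $\Gamma\backslash X'$.
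A geometry is \emph{standard} if, on some cover, it is the product of a symmetric geometry with projective connections on curves.
It is \emph{normal} if Kostant's codifferential $\partial^*$ annihilates its curvature.

\begin{theorem}\label{thm:gt}
Let $M$ be a smooth projective variety of general type with a parabolic geometry modelled on $(X,G)$.
\begin{enumerate}
\item $K_M$ is ample, $X$ is cominuscule, and $M=\Gamma\backslash X'$ for a lattice $\Gamma\subset G'$. In particular, $M$ determines the model.
\item Up to isomorphisms over the identity of $M$ and automorphisms of the model, the parabolic geometries on $M$ form a finite dimensional complex vector space.
\item The normal ones form a linear subspace, and are standard.
\item Every cover of $M$ has a unique normal geometry if and only if no cover of $M$ is a product with a curve. Both conditions hold if $X$ has no factor $\PP^1$.
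\end{enumerate}
\end{theorem}
This covers all compact complex manifolds of general type, since Moishezon manifolds with Cartan geometries are projective \cite[corollary 2]{BM16}.
In \cite{M25}, part (4) is stated without the word ``normal'', and with uniqueness on $M$ alone.
Examples~\ref{ex:ball} and \ref{ex:beauville} show that both changes are necessary.

\subsection{Chern classes}
Split the model into irreducible factors, $X=\prod X_i$.
Then $TM=\bigoplus T_i$ splits accordingly.
Let $X_c$ be the product of the cominuscule factors.
McKay assigns to each $X_i$ a positive integer, its \emph{tally}, and an \emph{associated cominuscule subvariety} $\breve X_i\subset X_i$, and he sets $\breve X=\prod\breve X_i$.
All we need to know is that a cominuscule factor has tally $\dim X_i$ and has $\breve X_i=X_i$.

\begin{theorem}\label{thm:chern}
Let $M$ be a smooth projective variety with a minimal parabolic geometry modelled on $(X,G)$.
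\begin{enumerate}
\item If $X_i$ is not cominuscule, then $T_i$ has a holomorphic connection, and the geometry is nowhere regular, hence nowhere flat.
\item Some morphism of graded rings $H^*(X_c)\to H^*(M)$ takes $c(TX_c)$ to $c(TM)$.
So the numerical dimension of $K_M$ is at most $\dim X_c$, hence at most the sum of the tallies, and every relation among the Chern classes of $\breve X$ holds on $M$.
\item Meromorphic maps from complex manifolds to $M$ are holomorphic.
\end{enumerate}
\end{theorem}

\subsection{Abelian group schemes}
An \emph{abelian group scheme} is a submersion of smooth projective varieties, with a holomorphic section, whose fibers are abelian varieties.

\begin{theorem}\label{thm:scheme}
In the setting of theorem~\ref{thm:chern}, suppose that $K_M$ is semiample.
After replacing $M$ by a cover, the Iitaka fibration is an abelian group scheme $M\to Z$ with $K_Z$ ample.
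The restriction of $\G$ to each fiber has a flat holomorphic connection.
If $Z$ is a point, the geometry is translation invariant.
Every relation among the Chern classes of $\breve X$ holds on $Z$.
\end{theorem}
The abundance conjecture predicts that $K_M$ is always semiample here.
A recent preprint \cite{OpenAI} announces a proof of that conjecture; we do not use it.

\subsection{Earlier work}
The tensor $\Phi$ below, and the idea of proving it parallel, go back to Kobayashi and Ochiai \cite{KO81}; see also \cite{CD,M17}.
Klingler \cite{Klingler} proved rigidity of flat geometries with irreducible model.
The description of the moduli space is McKay's \cite{M17}, as is the comparison of Chern classes with those of the model \cite{M11}.

The idea of combining the theorems of Campana--Peternell and Demailly comes from \cite{M25}.
Our reduction is a coordinate-free form of the one that McKay calls the boosh, with Bott's connection in place of his torsion computation.
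We carry it one step further, using a splitting of the tangent bundle in the spirit of Beauville \cite{Beauville}.
The link between Weyl structures and connections on line bundles is due to \v{C}ap and Slov\'ak \cite[chapter 5]{CS}.

Earlier proofs that an Iitaka fibration is an abelian group scheme \cite{JR13,BM24,M25} apply Koll\'ar's structure theorem, which has a hypothesis on fundamental groups.
We use fiberwise multiplication instead; for related \'etale endomorphisms see \cite{NZ}.
Our proof that $K_Z$ is ample follows \cite{JR13}, and the slope estimate in section~\ref{sec:base} is a weak form of the Arakelov inequality \cite{VZ}.

\section{Flag varieties}\label{sec:flag}
\subsection{Grading}
The Lie algebra $\g=\bigoplus\g_j$ is graded by the eigenvalues of an element $E\in\g_0$, with $\p=\g_0\oplus\g_+$ and $P=G_0\ltimes\exp\g_+$.
The group $G_0$ is connected and reductive, and acts faithfully on $\g_-$.
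The space $\g_{\pm1}$ generates $\g_\pm$, and $\g_0=[\g_{-1},\g_1]$.
The Killing form $B$ identifies $(\g/\p)^*$ with $\g_+$, so $T^*M$ is associated to $\g_+$.
The model is cominuscule exactly when $\g_+=\g_1$.
Write $\omega_j$ for the $\g_j$-component of $\omega$.
For an ideal $\s\subset\g$, write $\s^j=\bigoplus_{i\ge j}\s_i$, and call the largest $k$ with $\s_k\ne0$ its \emph{depth}.

\subsection{The fundamental tensor}
Suppose that $X$ is cominuscule.
For $z\in\g_1$ and $x\in\g_{-1}$, let
\[
\Phi_z(x)=2[x,z]\in\g_0\subset\End\g_{-1}.
\]
For $a\in\g_0$ we have $B(E,a)=-2\tr(a|_{\g_{-1}})$, while $B(E,[x,z])=-B(x,z)$.
Therefore
\begin{equation}\label{eq:trace}
\tr\Phi_z(x)=z(x).
\end{equation}
For example, if $X=\PP^n$ then
\begin{equation}\label{eq:Pn}
\Phi_z(x)w=\frac{z(x)w+z(w)x}{n+1}.
\end{equation}
Since $\Phi$ determines all brackets in $\g$, its stabilizer in $GL(\g_{-1})$ is the group of graded automorphisms of $\g$.
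The identity component of that group is $G_0$.

Kostant's computation of $H^1(\g_{-1},\g)$ (\cite{Kostant}; see \cite[\S3.3]{CS}) gives the following.
Write $T_i$ also for the summand of $\g_{-1}$ belonging to $X_i$.
Let $\phi\colon\g_{-1}\to\g$ be linear, with $[\phi(x),y]=[\phi(y),x]$ for all $x,y$.
\begin{itemize}
\item[(K1)] If the values of $\phi$ are trace-free elements of $\g_0$, then $\phi$ is a sum of trace-free tensors in $S^2T_i^*\otimes T_i$, over the factors $X_i=\PP^n$ with $n\ge2$.
\item[(K2)] If the values of $\phi$ lie in $\g_1$, then $\phi$ is a sum of tensors in $T_i^*\otimes T_i^*$, over the factors $X_i=\PP^1$.
\end{itemize}

\subsection{Characters}
\begin{lemma}\label{lem:roots}
Let $\s\subset\g$ be a simple ideal of depth $k$, and let $\alpha$ be a root of $\s$ of grade $j\ge1$.
The coroot $\check\alpha$ has positive trace on $\s_+$, on $\s^{j+1}$ if $j<k$, and on $\s_+/\s_k$ if $j=k\ge2$.
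\end{lemma}
\begin{proof}
Split $\s$ into graded irreducible modules for the $\mathfrak{sl}_2$ of $\alpha$.
Each $\s^m$ meets each of these in a top segment of its string of weights.
So $\check\alpha$ has nonnegative trace on $\s^m$, and the trace is positive if the root vector $e_\alpha$ takes some homogeneous $v\notin\s^m$ to a nonzero element of $\s^m$.

For $m=1$, take $v=\check\alpha$.
For $m=j+1\le k$, take $v\in\s_1$ with $[e_\alpha,v]\ne0$.
Such a $v$ exists.
Otherwise the centralizer of $\s_+$ in $\s_j$ is a nonzero $\s_0$-module, so contains a highest weight vector of $\s$; but that vector has grade $k$.

If $j=k\ge2$, then $e_\alpha$ kills $\s_+$, so all eigenvalues of $\check\alpha$ on $\s_+$ are nonnegative.
Write $\alpha=\beta+\gamma$ with roots of grades $1$ and $k-1$.
Then $\beta(\check\alpha)+\gamma(\check\alpha)=2$, so some eigenvalue on $\s_+/\s_k$ is positive.
\end{proof}

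\section{General type}\label{sec:gt}
\subsection{The Atiyah class}
The \emph{Atiyah class} $\at(T)\in H^1(M,T^*M\otimes\End T)$ of a vector bundle $T$ is represented by the differences of local holomorphic connections, and also by the curvature of any Hermitian metric \cite{Atiyah}.
An ideal $\s\subset\g$ of depth one has its own tensor $\Phi$.
This is $P$-invariant, so it defines a holomorphic tensor on $M$, which we extend by zero to the other summands of $TM$.

\begin{lemma}\label{lem:atiyah}
Let $T\subset TM$ be the summand belonging to an ideal of depth one.
Then $\at(T)=\Phi_\sigma$, where $\sigma=\tr\at(T)$, and $\sigma$ lies in $H^1(M,T^*)\subset H^1(M,T^*M)$.
\end{lemma}
\begin{proof}
Project $\omega$ to the ideal.
A local section $u$ of $\G$ gives a frame of $T$, and a holomorphic connection with form $u^*\omega_0$ in that frame.
Multiplying $u$ by a $G_0$-valued function does not change the connection.
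Multiplying by $\exp z$ keeps the frame and adds $[u^*\omega_{-1},z]=\frac12\Phi_z$ to the form.
So $\at(T)=\Phi_\sigma$ for some $\sigma\in H^1(M,T^*)$.
Take traces, using \eqref{eq:trace}.
\end{proof}

\subsection{The model is cominuscule}
We now prove theorem~\ref{thm:gt}.
Since $M$ is not uniruled, it has no rational curves, so $K_M$ is ample.
By the theorem of Aubin and Yau, $M$ has a unique K\"ahler metric $h$ whose curvature satisfies $\tr R(x,\bar y)=-h(x,\bar y)$.
Equivalently, $\sum_kR(e_k,\bar e_k)=-1$ on $TM$, in any unitary frame.
Every holomorphic tensor $\tau$ satisfies
\begin{equation}\label{eq:ricci}
-\nabla_{\bar l}\nabla_k\tau=R(e_k,\bar e_l)\tau .
\end{equation}
If $\tau$ is a section of $TM^{\otimes r}\otimes T^*M^{\otimes s}$, integration by parts gives Bochner's formula
\[
\int_M|\nabla\tau|^2=(s-r)\int_M|\tau|^2.
\]
The Lie bracket of $\g_+$ is $P$-invariant, so it defines a holomorphic map $T^*M\otimes T^*M\to T^*M$.
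This tensor has $r=2$ and $s=1$, so it vanishes.
Hence $\g_+$ is abelian, and $X$ is cominuscule.

\subsection{The metric is symmetric}
The tensor $\Phi$ has $r=s=2$, so it is parallel.
View $R$ and $\Phi_{\tr R}$ as $(0,1)$-forms valued in $T^*M\otimes\End TM$.
By lemma~\ref{lem:atiyah} they represent the same Dolbeault class.
The form $\Phi_{\tr R}$ is parallel, so harmonic.
The form $R$ is also harmonic, since the Bianchi identity gives
\[
\sum_k(\nabla_kR)(x,\bar e_k)=\sum_k(\nabla_xR)(e_k,\bar e_k)=0.
\]
So the two forms are equal.
Writing $y^\flat=h(\cdot,\bar y)$, this says that
\begin{equation}\label{eq:R}
R(x,\bar y)=-\Phi_{y^\flat}(x)=-[x,2y^\flat].
\end{equation}
In particular $R$ is parallel, and the universal covering space $\tilde M$ is a Hermitian symmetric space of noncompact type.

Use a point of $\G$ to identify one tangent space $T$ with $\g_{-1}$.
The complexified isometry algebra of $\tilde M$ is $T\oplus\mathfrak k\oplus\bar T$, where $T$ and $\bar T$ are abelian, $\mathfrak k\subset\End T$ is spanned by the operators $R(x,\bar y)$, and $[x,\bar y]=-R(x,\bar y)$.
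By \eqref{eq:R}, $\mathfrak k=\g_0$, and the map $\bar y\mapsto2y^\flat$ completes an isomorphism of this algebra with $\g$.
So the Borel embedding identifies $\tilde M$ with $X'=G'/P'\subset X$, where $P'$ is a maximal compact subgroup of $G_0$.

The bundle $\F=\G/\exp\g_+$ is a $G_0$-structure on $M$.
It is a component of the bundle of frames in which $\Phi$ has its standard form, so parallel transport preserves it.
Parallel transport also preserves the $G'$-invariant $G_0$-structure of the model geometry on $X'$.
The two structures share a frame, so they agree on $\tilde M$.
Compose any deck transformation with an element of $G'$ so that it fixes our point.
Its derivative is then a unitary element of $G_0$, and so lies in $P'$.
Therefore the deck group $\Gamma$ lies in $G'$, and $\F$ is the $G_0$-structure of the symmetric geometry.
This proves (1).

\subsection{Moduli}
By \eqref{eq:R}, all geometries on $M$ have the same tensor $\Phi$.
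After applying a graded automorphism of $\g$, they therefore have the same $G_0$-structure $\F$.
The graded automorphisms that preserve $\F$ lie in $G_0$, and do not change the isomorphism class of a geometry.

At a point $u\in\G$, the form $\tr\omega_0$ descends to a covector on $\F$, which equals the trace on vertical vectors.
By \eqref{eq:trace}, replacing $u$ by $u\exp z$ adds $\frac12z(\omega_{-1})$ to that covector.
So $\G$ is identified with the bundle of all covectors on $\F$ that equal the trace on vertical vectors.
Under this identification, the $P$-action and the forms $\omega_{-1}$ and $\tr\omega_0$ depend only on $\F$.

Let $\omega$ now denote the symmetric geometry, and let $\p^\circ\subset\p$ be the kernel of the trace on $\g/\p$.
We have shown that every geometry is isomorphic to $\omega+\phi$ for a unique
\[
\phi\in H^0\bigl(M,T^*M\otimes(\G\times^P\p^\circ)\bigr).
\]
Conversely, each such $\phi$ gives a geometry.
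This proves (2).

\subsection{Normal geometries}
Suppose that $\omega+\phi$ is normal, and write $\phi=\phi_0+\phi_1$.
As $\omega$ is flat, the $\g_{-1}$-component of the curvature is $[\omega_{-1},\phi_0]=\partial\phi_0$, where $\partial$ is the Lie algebra differential.
The operator $\partial^*$ is adjoint to $\partial$ and preserves homogeneity, so normality forces $\partial\phi_0=0$.
By (K1), $\phi_0$ is a sum of trace-free holomorphic sections $\psi$ of the bundles $S^2T_i^*\otimes T_i$, with $X_i=\PP^n$ and $n\ge2$.

The summands $T_i$ are parallel.
In a unitary frame of $T_i$, equations \eqref{eq:Pn} and \eqref{eq:R} give $R(e_k,\bar e_l)w=-(\delta_{kl}w+w^le_k)/(n+1)$.
As $\psi$ is trace-free, $\sum_k(R(e_k,\bar e_l)\psi)^k_{ab}=-\frac{n-1}{n+1}\psi^l_{ab}$.
By \eqref{eq:ricci} and integration by parts,
\[
\int_M\sum_{a,b}\Bigl|\sum_k\nabla_k\psi^k_{ab}\Bigr|^2=-\frac{n-1}{n+1}\int_M|\psi|^2 .
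\]
Hence $\psi=0$, and so $\phi_0=0$.

The $\g_0$-component of the curvature is now $\partial\phi_1$, which vanishes for the same reason.
By (K2), $\phi$ lies in
\[
\mathscr N=\bigoplus_{X_i=\PP^1}H^0(M,T_i^*\otimes T_i^*).
\]
Take $q$ in one summand.
For $j\ne i$, the operators $R(T_j,\bar T_j)$ act trivially on $T_i$.
Summing \eqref{eq:ricci} over a frame of $T_j$ and integrating shows that $q$ is parallel along $T_j$.
So on $X'$, $q$ is pulled back from a quadratic differential on the disk $X_i'$, invariant under the projection of $\Gamma$.

A lattice in $G'$ has a finite index subgroup which is a product of irreducible lattices, and an irreducible lattice has dense projection to each proper factor of its ambient group \cite[5.21, 5.22]{Raghunathan}.
So $M$ has a cover $M'\times C_1\times\dots\times C_m$, with each $C_j$ a curve, such that the lattice has dense projection on every disk factor belonging to $M'$.
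A dense subgroup of $PSL_2(\mathbb R)$ preserves no nonzero quadratic differential.
So every element of $\mathscr N$ is a sum of quadratic differentials on the $C_j$.
It therefore defines a standard geometry, which is flat and so normal.
Thus the normal geometries form exactly the subspace $\mathscr N$, proving (3).

If no cover of $M$ has a curve factor, then $\mathscr N=0$ for every cover.
If a cover has a curve factor $C$, then $C$ has genus at least two, and $TC$ is one of the $T_i$ because the K\"ahler--Einstein metric is a product.
So $X$ has a factor $\PP^1$, and $\mathscr N\ne0$ for that cover.
This proves (4), and theorem~\ref{thm:gt}.\qed

\section{Weyl structures}\label{sec:weyl}
A \emph{Weyl structure} is a holomorphic $G_0$-subbundle of $\G$.
The form $\omega_0$ restricts to a holomorphic connection on it, and so gives connections on $\G$ and on $TM$.
We construct Weyl structures one grade at a time.
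Split $\g=\s\oplus\rr$ into two ideals, and let $P_j=G_0\exp(\s^j\oplus\rr_+)$, so that $P_1=P$.

\begin{lemma}\label{lem:reduce}
Let $\G_j\subset\G$ be a holomorphic $P_j$-subbundle.
Let $F\subset\g$ be a $P_j$-submodule containing $\p$ and $\s_{-j}$, and let $D\subset TM$ be associated to $F/\p$.
Let $\chi$ be a character of $P$ with $\chi(\check\alpha)\ne0$ for all roots $\alpha$ of $\s$ of grade $j$.
If the line bundle of $\chi$ has a holomorphic connection along $D$, then $\G_j$ has a holomorphic $P_{j+1}$-subbundle.
\end{lemma}
\begin{proof}
Pull the connection form back to $\G$.
It is $P$-invariant, and is defined on the tangent vectors that project into $D$.
At $u\in\G_j$, the form $\omega$ identifies those vectors with $F$.
So we obtain $t_u\in F^*$, with
\[
t_u|_{\p}=\chi,\qquad t_{ua}=t_u\circ\Ad_a\quad(a\in P_j).
\]
Take $x\in\s_{-j}$ and $a=\exp z$, where $z\in\s^j\oplus\rr_+$ has $\s_j$-component $z_j$.
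Then $\Ad_ax\equiv x+[z_j,x]$ modulo $\g_+$, so
\[
t_{ua}(x)=t_u(x)+\chi([z_j,x]).
\]
In bases of root vectors, the pairing $\chi([z_j,x])$ is diagonal with entries $\chi(\check\alpha)$, so it is perfect.
Hence $u\mapsto t_u|_{\s_{-j}}$ is equivariant for a transitive affine action of $P_j$ on $\s_{-j}^*$, in which the origin has stabilizer $P_{j+1}$.
Its zero set is the required subbundle.
\end{proof}

\begin{corollary}\label{cor:weyl}
There is a Weyl structure over any open set on which $K_M$ has a holomorphic connection.
\end{corollary}
\begin{proof}
Apply lemma~\ref{lem:reduce} for $j=1,2,\dots$, with $\s=F=\g$ and with $\chi$ the character of $\det\g_+$.
Lemma~\ref{lem:roots} gives $\chi(\check\alpha)>0$.
\end{proof}

\section{Brackets and Chern classes}\label{sec:brackets}
We need two general theorems about a smooth projective variety $M$ with $K_M$ nef.
First, every torsion-free quotient of a tensor power of $T^*M$ has pseudoeffective determinant \cite{CPet,CPaun}.
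Second, a subbundle $D\subset TM$ is closed under Lie bracket if its conormal bundle $(TM/D)^*$ has pseudoeffective determinant \cite{Demailly}.
In that case Bott's formula, $\nabla_v(w\bmod D)=[v,w]\bmod D$, defines a holomorphic connection along $D$ on $TM/D$.

\begin{proof}[Proof of theorem~\ref{thm:chern}]
By theorem~\ref{thm:drop}, $M$ has no rational curves and $K_M$ is nef.
This gives (3).

For (1), let $\s$ be the simple ideal of $X_i$, of depth $k\ge2$.
For $1\le j\le k$, define a $P_j$-module $F_j\subset\g$, with annihilator $I_j\subset\g_+$, by
\begin{align*}
F_j&=\s^{-j}\oplus\rr,& I_j&=\s^{j+1}\qquad(j<k),\\
F_k&=\s_{-k}\oplus\s^0\oplus\rr,& I_k&=\s_1\oplus\dots\oplus\s_{k-1}.
\end{align*}
Each $I_j$ is a quotient $P_j$-module of a tensor power of $\g_+$.
For $j<k$, iterated brackets map $\s_+^{\otimes(j+1)}$ onto $\s^{j+1}$.
For $j=k$, the group $P_k$ acts on $\s_+$ through $G_0$, so $I_k\cong\s_+/\s_k$.
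In both cases $\det I_j$ is given by a character $\chi_j$ of $P$.
By lemma~\ref{lem:roots}, $\chi_j(\check\alpha)>0$ for the roots $\alpha$ of $\s$ of grade $j$.

Start with $\G_1=\G$, and suppose that we have a $P_j$-subbundle $\G_j$.
Then $F_j$ defines a subbundle $D_j\subset TM$, whose conormal bundle is associated to $I_j$.
By the two theorems above, $D_j$ is bracket closed.
So the line bundle of $\chi_j$ has a holomorphic connection along $D_j$, and lemma~\ref{lem:reduce} gives $\G_{j+1}$.
The last of these subbundles has structure group $P_{k+1}=G_0\exp\rr_+$.
On it, the $\s_0$-component of $\omega$ defines a holomorphic connection on $T_i$.

Pick $x,y\in\s_{-1}$ with $[x,y]\ne0$, and write $\kappa(x,y)$ for the curvature evaluated on the vector fields $\omega^{-1}x$ and $\omega^{-1}y$.
Since $D_1$ is bracket closed,
\[
[x,y]-\kappa(x,y)=\omega([\omega^{-1}x,\omega^{-1}y])\in F_1.
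\]
So $\kappa(x,y)$ has a nonzero $\s_{-2}$-component at every point.
Regularity requires $\kappa(\g_a,\g_b)\subset\g^{a+b+1}$, and therefore fails everywhere.

For (2), recall that $H^*(X)$ is the ring of characteristic classes of $P$-bundles, modulo the ideal generated by the positive degree classes of $G$-bundles \cite{Borel}.
On a compact K\"ahler manifold, the positive degree classes of a bundle with a holomorphic connection vanish \cite{Atiyah}.
Applying this to $\G\times^PG$, we get a morphism of graded rings
\begin{equation}\label{eq:morphism}
H^*(X)=\bigotimes H^*(X_i)\longrightarrow H^*(M),\qquad c(TX_i)\mapsto c(T_i).
\end{equation}
By (1), $c(T_i)=1$ for the noncominuscule factors, so $c(TX_c)\mapsto c(TM)$.
In particular, $c_1(M)^d=0$ for $d>\dim X_c$.
Finally, $X_c$ is a factor of $\breve X$, and restriction to that factor takes $c(T\breve X)$ to $c(TX_c)$.
\end{proof}

\section{Abelian group schemes}\label{sec:scheme}
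\subsection{Fiberwise multiplication}
We use Grothendieck's extension theorem \cite[\S4]{Grothendieck}.
Let $A^0$ be an abelian scheme over a dense open subset of a smooth complex variety $Z$, and let $\ell$ be a prime.
If each torsion subscheme $A^0[\ell^k]$ extends to a finite \'etale scheme over $Z$, then $A^0$ extends to an abelian scheme over $Z$.

\begin{proposition}\label{prop:scheme}
Let $M$ be a smooth projective variety with no rational curves, and let $f\colon M\to S$ be a surjective morphism with connected fibers onto a normal projective variety.
Suppose that a positive multiple of $K_M$ is pulled back from $S$, and that the general fiber is covered by an abelian variety.
Then $M$ is covered by an abelian group scheme whose base is a smooth subvariety $Z\subset M$ with $\dim Z=\dim S$.
\end{proposition}
\begin{proof}
Let $r=\dim M-\dim S$.
If $r=0$, take $Z=M$.
Suppose that $r>0$.

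\emph{An \'etale endomorphism.}
The geometric generic fiber of $f$ is covered by an abelian variety.
Spread this cover out and take its Galois closure.
We get a dense open set $S^0\subset S$, over which $f$ is smooth, and a Galois cover $Y\to M^0=f^{-1}(S^0)$, with deck group $\Delta$, such that the components of the fibers of $Y\to S^0$ are abelian varieties.
Call these components the \emph{tori}; they have no chosen origins.

Shrinking $S^0$, pick a subvariety of $M^0$ that is finite and \'etale over $S^0$.
Its preimage in $Y$ meets each torus in the same number $m\ge1$ of points $y_1,\dots,y_m$.
The formula
\[
\tilde\mu(y)=y+\sum_{i=1}^m(y-y_i)
\]
does not depend on an origin, so it defines a morphism $Y\to Y$ commuting with $\Delta$.
Its fixed points form a finite \'etale scheme over $S^0$ that meets every torus.
With a fixed point as origin, $\tilde\mu$ is multiplication by $N=m+1$.

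The map $\tilde\mu$ descends to $M^0$.
As $M$ has no rational curves, it extends to a morphism $\mu\colon M\to M$, with $f\mu=f$.
The Jacobian of $\mu$ is a nonzero section of the torsion line bundle $K_M\otimes\mu^*K_M^{-1}$, so it has no zeros.
Hence $\mu$ is \'etale.

\emph{The base.}
Let $Z^0\subset M^0$ be a component of the image of the fixed locus of $\tilde\mu$, and let $Z$ be its closure in $M$.
Then $\dim Z=\dim S$, and $\mu$ fixes $Z$ pointwise.
Along $Z^0$, and hence along $Z$, the characteristic polynomial of $d\mu$ is $(t-1)^{\dim S}(t-N)^r$.
The Zariski tangent spaces of $Z$ lie in $\ker(d\mu-1)$, which has dimension at most $\dim S$.
So $Z$ is smooth.

\emph{The abelian scheme.}
For $z\in Z^0$, pick a point $\tilde z\in Y$ above $z$, and let $A_z$ be the torus through $\tilde z$, with origin $\tilde z$.
Any two choices of $\tilde z$ differ by a unique element of $\Delta$.
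So these tori descend to an abelian scheme $A^0\to Z^0$, with an \'etale map $\pi\colon A^0\to M^0$.
This map is the inclusion of $Z^0$ on the zero section, and satisfies $\pi\circ[N]=\mu\circ\pi$.

The map $\pi$ is injective on $A_z[N^k]$.
Indeed, if $\tilde\mu^k$ takes both $y$ and $\delta y$ to $\tilde z$, with $\delta\in\Delta$, then $\delta\tilde z=\tilde z$, so $\delta=1$.
Thus $A^0[N^k]$ is a union of components of the restriction to $Z^0$ of the finite \'etale map
\[
\mu^k\colon\mu^{-k}(Z)\to Z.
\]
Apply Grothendieck's theorem with $\ell$ dividing $N$, to extend $A^0$ to an abelian scheme $A\to Z$.
As $M$ has no rational curves, $\pi$ extends to a morphism $A\to M$.

\emph{The map $\pi$ is \'etale.}
Let $H$ be an ample line bundle on $M$.
On each fiber $A_z$, the bundle $\pi^*H$ is nef, and its top self-intersection is positive, being independent of $z$.
On an abelian variety this implies ampleness, so $\pi$ is finite on each fiber.

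The ramification divisor of $\pi$ misses $A^0$, so it is a union of fibers.
It therefore suffices to show that $d\pi$ is injective at each point $z$ of the zero section.
Its kernel is invariant under $d[N]$ and meets $T_zZ$ trivially, so it lies in $T_zA_z$.
Suppose that $v\ne0$ lies in the kernel.
The curve $c(t)=\pi(\exp tv)$ is not constant, so in coordinates centered at $z$ we have $c(t)=t^jw+O(t^{j+1})$ with $w\ne0$ and $j\ge2$.
The identity $c(Nt)=\mu(c(t))$ gives $d\mu(w)=N^jw$.
But the only eigenvalues of $d\mu$ are $1$ and $N$.
So $\pi$ is \'etale and, being proper, is a cover.
\end{proof}

\subsection{The Iitaka fibration}
We prove theorem~\ref{thm:scheme}.
Let $f\colon M\to S$ be the Iitaka fibration.
Near any fiber, a multiple of $K_M$ is trivial, so $K_M$ has a holomorphic connection.
By corollary~\ref{cor:weyl}, so does $TM$.
A general fiber has trivial normal bundle, so its real Chern classes vanish.
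By Yau's theorem, a compact K\"ahler manifold with $c_1=c_2=0$ is covered by a torus \cite[chapter IV]{Kobayashi}.
So proposition~\ref{prop:scheme} applies, and we replace $M$ by an abelian group scheme $p\colon M\to Z$.
Here $Z$ has no rational curves, and $\dim Z$ is the Kodaira dimension of $M$.

An abelian group scheme has the same Kodaira dimension as its base \cite[5.9]{Kollar}.
So $Z$ is of general type, and $K_Z$ is ample.
Let $V$ be the normal bundle of the zero section.
Then $K_M=p^*(K_Z\otimes\det V^*)$, and the Hodge line bundle $\det V^*$ is nef \cite{Griffiths}.
So $p$ is the Iitaka fibration.

By corollary~\ref{cor:weyl}, $\G$ has a holomorphic connection near each fiber.
On a complex torus, a principal bundle with connected linear algebraic structure group has a flat holomorphic connection whenever it has a holomorphic one \cite[theorem 4.1]{BG}.
This gives the flat connections.

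If $Z$ is a point, there is a global Weyl structure.
It is a $G_0$-structure on the trivial bundle $TM$, so it is given by a holomorphic map from $M$ to the affine variety $GL(\g_-)/G_0$.
That map is constant, so $\G$ has a global section.
The pullback of $\omega$ by this section is a holomorphic $1$-form on a torus, so it is translation invariant.

\subsection{Chern classes of the base}\label{sec:base}
It remains to prove the last sentence of theorem~\ref{thm:scheme}, which is not needed for theorem~\ref{thm:main}.
We may assume that $\dim Z>0$.
Along the zero section, $TM=TZ\oplus V$.
A polarization makes the Kodaira--Spencer map a section $\theta$ of $T^*Z\otimes S^2V$, and $(V^*\oplus V,\theta)$ is the Higgs bundle of a polarized variation of Hodge structure.
Its $\theta$-invariant subsheaves have nonpositive degree, and its direct summands as a Higgs bundle have vanishing Chern classes \cite{Simpson}.
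We take degrees with respect to $K_Z$.
The K\"ahler--Einstein metric makes $T^*Z$ and $TZ\otimes T^*Z$ semistable.

\emph{Splitting $V$.}
Suppose that a map $T^*Z\to V^*$ has image $I\ne0$, and let $J=\theta(TZ\otimes I)\subset V$.
Semistability gives $\deg I>0$ and $\deg J\ge0$.
This is impossible, as $I\oplus J$ is $\theta$-invariant.
So $\operatorname{Hom}(V,TZ)=0$, and each projection $\pr_i\colon TM\to T_i$ preserves $V$.
Hence $V=\bigoplus V_i$, where $V_i=V\cap T_i$.
Each $V_i$ is a direct summand, say $T_i|_Z=V_i\oplus W_i$, and $TZ\cong\bigoplus W_i$.

\emph{Splitting $\theta$.}
Fix $z\in Z$, and view $\theta$ as an element of $T_z^*M\otimes S^2T_zM$.
Contracting with $\lambda\in T_z^*M$ gives a nilpotent endomorphism $\theta^\lambda$ of $T_zM$.
On the fiber over $z$, the bundle $TM$ is an extension of trivial bundles with class $\theta$.
So it is the product bundle with fiber $T_zM$ and operator $\bar\partial+\nu$, where $\nu$ is a constant $(0,1)$-form whose values are the $\theta^\lambda$.
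As these are nilpotent, $\bar\partial+\nu$ is injective on each nonconstant Fourier mode of each tensor bundle.
So every holomorphic tensor is constant on the fiber, and is annihilated by each $\theta^\lambda$.

Applied to the projections $\pr_i$, this and the symmetry of $\theta$ give $\theta=\sum\theta_i$ with $\theta_i\in T_i^*\otimes S^2V_i$.
So $V_i^*\oplus V_i$ is a Higgs summand, and $\ch_2(V_i)=0$.
If $X_i$ is cominuscule, with ideal $\s$, then $\theta_i^\lambda$ annihilates $\Phi$, so it is a trace-free element of $\s_0$.
Apply (K1) to $\lambda\mapsto\theta_i^\lambda$, with the grading reversed.
We find that $\theta_i=0$ unless $X_i$ is a projective space.
When $\theta_i=0$, the bundle $V_i$ is itself a Higgs summand, so $c(V_i)=1$.

\emph{The relations.}
If $X_i$ is not cominuscule, then $T_i$ has a holomorphic connection, so its summand $W_i$ does too, and $c(W_i)=1$.
For each cominuscule $X_i$, we now find a morphism of graded rings $H^*(X_i)\to H^*(Z)$ taking $c(TX_i)$ to $c(W_i)$.
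If $c(V_i)=1$, use \eqref{eq:morphism} and restrict to $Z$.

Otherwise $X_i=\PP^n$ and $V_i\ne0$.
By lemma~\ref{lem:atiyah}, the class $\sigma=\tr\at(T_i)$ is the $T_i^*$-component of $\tr\at(TM)$.
The latter is pulled back from $Z$, and $\pr_i$ preserves $V$, so $\sigma$ vanishes on $V$.
By \eqref{eq:Pn}, $\at(V_i)$ is then $\sigma/(n+1)$ times the identity.
So on $Z$, with $\eta=c_1(T_i)/(n+1)$, we have
\[
c(T_i)=(1+\eta)^{n+1},\qquad\ch(V_i)=(\operatorname{rank}V_i)\,e^\eta.
\]
Since $\ch_2(V_i)=0$, we get $\eta^2=0$.
Thus $c(W_i)=1+b\eta$, where $b=n+1-\operatorname{rank}V_i$.
Send the hyperplane class of $\PP^n$ to $b\eta/(n+1)$.

The product of these morphisms takes $c(TX_c)$ to $c(TZ)$.
Composing with the restriction $H^*(\breve X)\to H^*(X_c)$ finishes the proof of theorem~\ref{thm:scheme}.\qed

\begin{proof}[Proof of theorem~\ref{thm:main}]
Part (1) is in theorem~\ref{thm:gt}, and part (2) is in theorem~\ref{thm:scheme}.
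In part (3), theorem~\ref{thm:chern} shows that the geometry is nowhere flat and that $c_1(M)=c_2(M)=0$.
By Yau's theorem, $M$ is covered by an abelian variety.
Theorem~\ref{thm:scheme} gives translation invariance.
\end{proof}

\section{Examples}\label{sec:examples}
\begin{example}\label{ex:ball}
A compact ball quotient surface has $\chi(\mathscr O)>0$ and residually finite fundamental group.
So it has a cover $M$ with a nonzero holomorphic $2$-form.
This form is a section of $T^*M\otimes T^*M\subset T^*M\otimes(\G\times^P\p^\circ)$.
It defines a second geometry on $M$, which is not normal, although no cover of $M$ is a product with a curve.
\end{example}

\begin{example}\label{ex:beauville}
Beauville's surface $M$ is a free quotient of a product of two Fermat quintic curves by $(\mathbb Z/5)^2$, and has $p_g=q=0$ \cite[chapter X]{BeauvilleBook}.
The group acts on each curve with quotient $\PP^1$, branched over three points, so it preserves no nonzero quadratic differential.
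Hence $T^*M$ and $T^*M\otimes T^*M$ have no nonzero sections.
The bundle $\G\times^P\p^\circ$ is an extension of $\mathscr O$ by $T^*M$.
So $M$ has only one parabolic geometry, although it is covered by a product of curves.
\end{example}

\begin{example}
Suppose that $P$ is maximal and $X$ is not cominuscule, as for the $G_2$, $F_4$ and $E_8$ models studied in \cite{M25}.
A geometry can then drop only to a point.
So a smooth projective variety with such a geometry is either $X$ or a finite \'etale quotient of an abelian variety.
\end{example}

\section{Conclusion}
For a minimal geometry, the noncominuscule factors of the model contribute nothing to the Atiyah class of the tangent bundle.
On the cominuscule factors, that class is determined by its trace.
When the canonical bundle is ample, this makes the variety Hermitian symmetric.
When it is semiample, it makes the general Iitaka fiber a torus quotient, and the absence of rational curves then produces an abelian group scheme.

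\end{document}
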